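\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathrm R}
\newcommand{\C}{\mathrm C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\core}{core}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[A first-order Jordan--H\"older theorem]{A first-order Jordan--H\"older theorem\\ for finite and pseudofinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a single first-order formula defines, in every finite group, the soluble radical modulo an arbitrary normal subgroup. Consequently all non-abelian composition factors are uniformly definable, and one can determine exactly which properties of the composition factors of a finite group are expressed by a first-order sentence. For example, $p$-solubility is such a property for each prime $p$.

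A question of Cornulier and Wilson on the extension of Frattini's theorem to pseudofinite groups is also answered, in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to determine what a first-order sentence can say about the composition factors of a finite group. A class of finite groups is called \emph{recognisable} if it consists of the finite models of one sentence in the language of groups. Given a formula $\varphi(\underline y,x)$ and a tuple $\underline g$ in a group $G$, we write $\varphi(\underline g,G)$ for the set of elements $x$ satisfying $\varphi(\underline g,x)$.

Felgner \cite{Fel} proved that the non-abelian simple groups form a recognisable class. Wilson did the same for the soluble groups \cite{Wsol}. He then found formulae that define, in all finite groups $G$, the soluble radical $\R(G)$ \cite{Wrad}, and the components and non-abelian minimal normal subgroups \cite{Wcomp}. On the other hand, Cornulier and Wilson \cite{CW} showed that the classes of nilpotent groups, of perfect groups and of $p$-groups are not recognisable, and that no formula defines the Fitting subgroup in all finite groups.

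Wilson's formulae give access to the bottom of a group, namely to $\R(G)$ and the socle of $G/\R(G)$. They can be applied again in the quotient, but each repetition needs a longer formula, and iterated wreath products show that there is no bound on the number of repetitions. Nor can one reach the other factors by using normal closures: a formula defining the normal closure of an element would distinguish $C_p$ from $C_{p^2}$ for all primes $p$, and this is impossible (see \cite[Section 1]{CW}). Our main result is that normal closures do become definable once a soluble error is allowed. For $N\trianglelefteq G$, define $\rad N$ by
\[(\rad N)/N=\R(G/N).\]

\begin{thmintro}\label{thm_rad}
There is a parameter-free first-order formula $\nu(y,x)$ such that
\[\nu(g,G)=\rad\,\langle g^G\rangle\]
for every finite group $G$ and every $g\in G$. Moreover, every normal subgroup $N$ of $G$ contains an element $g$ with $\nu(g,G)=\rad N$.
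\end{thmintro}

The case $g=1$ is the theorem of \cite{Wrad}. As $g$ varies, the groups $G/\nu(g,G)$ are precisely the quotients of $G$ with trivial soluble radical. Thus, by Felgner's theorem, the groups having a non-abelian simple quotient form a recognisable class. The groups having an abelian simple quotient do not, by \cite[Theorem B]{CW}.

Theorem \ref{thm_rad} leads to a complete solution of our problem. Fix a composition series of a finite group $G$. Let $a(G)$ be the product of the orders of its abelian factors and, for a sentence $\theta$, let $n_\theta(G)$ be the number of its non-abelian factors that satisfy $\theta$.

\begin{thmintro}\label{thm_class}
Let $\mathcal X$ be a class of finite groups such that membership of $\mathcal X$ depends only on the isomorphism types of the composition factors and their multiplicities. Then $\mathcal X$ is recognisable if and only if it is defined by a finite Boolean combination of conditions of the forms
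\[n_\theta(G)\geq k,\qquad k\mid a(G),\qquad a(G)=k,\]
where $\theta$ is a sentence and $k$ is a positive integer.
\end{thmintro}

The following special case settles the question for the classes most often used in finite group theory.

\begin{corintro}\label{cor_ext}
Let $\mathcal X$ be a non-empty class of finite groups closed under taking normal subgroups, homomorphic images and extensions. Then $\mathcal X$ is recognisable if and only if both of the following hold:
\begin{enumerate}[label={\rm (\roman*)}]
\item there is a sentence that holds in a finite non-abelian simple group $S$ if and only if $S\in\mathcal X$;
\item the set of primes $p$ with $C_p\in\mathcal X$ is empty or cofinite.
\end{enumerate}
\end{corintro}

For instance, the following classes are recognisable: the $p$-soluble groups, for any prime $p$; the groups with no composition factor isomorphic to a given simple group; and the groups with no abelian composition factor. The alternating groups are recognisable among non-abelian simple groups (see \cite[Section 4]{AT}), so the groups with no non-abelian alternating composition factor give another example.

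A group is \emph{pseudofinite} if it is a model of the theory of finite groups. Such a group is elementarily equivalent to an ultraproduct of finite groups, but these finite groups are far from unique. The next result shows that their non-abelian composition factors are nevertheless determined, up to elementary equivalence in the limit.

\begin{corintro}\label{cor_JH}
Let $G=\prod_\CU G_n$ and $H=\prod_\CV H_n$ be non-principal ultraproducts of sequences of finite groups. Let $S_n$ be a non-abelian composition factor of $G_n$ for each $n$, and put $S=\prod_\CU S_n$.
\begin{enumerate}[label={\rm (\alph*)}]
\item There are definable subnormal subgroups $C\trianglelefteq T$ of $G$ with $T/C\cong S$.
\item If $G$ and $H$ are elementarily equivalent, then one can choose, for $\CV$-almost all $n$, a non-abelian composition factor $S_n^*$ of $H_n$ so that $\prod_\CV S_n^*$ is elementarily equivalent to $S$.
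\end{enumerate}
\end{corintro}

We outline the proof of Theorem \ref{thm_rad}. When $\R(G)=1$, the group $G$ permutes its components, and every set of components is coded by an element of $G$. So we have a permutation group in which we may quantify over all sets of points. Orbits and blocks are then available as parameters, and by taking cores we reduce to primitive groups. At this point an induction would destroy uniformity. Instead we show that a primitive group has an elementary abelian subgroup all of whose subsets are definable, and which is large enough to code every subgroup of the remaining top of the group.

The reduction by orbits and blocks is familiar from permutation group algorithms such as that of Luks \cite{Luks}, and the coding of relations by sets is a standard theme in monadic logic (cf.\ \cite{BSh}). We also use the doubling argument of Babai and Szemer\'edi \cite{BSz}, which Nies and Tent \cite{NT} applied to first-order descriptions of individual finite groups. The classification of the finite simple groups enters through the results of \cite{Wrad,Wcomp} and the Schreier conjecture.

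The closest earlier result on arbitrary composition factors appears to be that of Brachter and Schweitzer \cite{BrS}, who proved that they are determined by the Weisfeiler--Leman algorithm of bounded dimension. The corresponding logic allows counting, and formulae whose length grows with the group. It also detects the Fitting subgroup and the derived subgroup, so it does not indicate what one fixed first-order formula can express.

Our last result concerns the soluble normal subgroups, which Theorem \ref{thm_rad} disregards. By Frattini's theorem, a normal subgroup $N$ of a finite group $G$ is nilpotent if it has no proper supplement, that is, if there is no subgroup $M<G$ with $MN=G$. Cornulier and Wilson \cite[Theorem E]{CW} proved that a definable normal subgroup of a pseudofinite group with no proper definable supplement is pseudosoluble. They asked whether it must be pseudo-(finite nilpotent), and in particular whether its elements of coprime finite orders must commute. Both questions have negative answers.

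\begin{thmintro}\label{thm_frat}
There is a soluble pseudofinite group $G$ of finite exponent with a definable metabelian normal subgroup $N$ such that $N$ contains non-commuting elements of orders $3$ and $19$, but has no proper definable supplement in $G$.
\end{thmintro}

We do not settle the other question of \cite{CW}, whether a group that is both pseudofinite and pseudonilpotent is pseudo-(finite nilpotent).

\section{Preliminaries}\label{s_prelim}

We say that a set or relation is \emph{uniformly definable} if it is defined, with parameters, by a formula that depends neither on the finite structure under discussion nor on any choices made in that structure. Only the values of the parameters may vary. Finitely many formulae are as good as one, since additional parameters can select among them. If one structure is interpreted in another by means of uniformly definable sets and relations, then uniformly definable sets in the first have uniformly definable preimages in the second. This applies in particular to quotients by uniformly definable normal subgroups.

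A \emph{component} of a finite group is a quasisimple subnormal subgroup. We use two theorems of Wilson.

\begin{thm}\label{wilson}
There are parameter-free formulae $\rho(x)$, $\pi(y,x)$ and $\pi'(y)$ such that the following hold for every finite group $G$:
\begin{enumerate}[label={\rm (\alph*)}]
\item $\R(G)=\rho(G)$ \textup{\cite{Wrad}};
\item the components of $G$ are precisely the sets $\pi(h,G)$ with $h\in\pi'(G)$ \textup{\cite[Theorem 1.3]{Wcomp}}.
\end{enumerate}
\end{thm}

Thus solubility of a definable section is a first-order condition, and we may quantify over the components of a definable section.

By a \emph{semisimple} group we mean a direct product, possibly empty, of finitely many finite non-abelian simple groups. Normal subgroups of semisimple groups are semisimple, and so are subdirect products of finitely many semisimple groups.

Suppose that $G$ is finite and $\R(G)=1$. Then the socle $\Soc(G)$ is semisimple, its simple factors are the components of $G$, and its centralizer in $G$ is trivial. Write $K(G)$ for the kernel of the action of $G$ on the set of components. The group $K(G)/\Soc(G)$ embeds in the product of the outer automorphism groups of the components, so it is soluble by the Schreier conjecture.

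\begin{lem}\label{socle}
In finite groups $G$ with $\R(G)=1$, the subgroups $\Soc(G)$ and $K(G)$ are uniformly definable.
\end{lem}

\begin{proof}
For $K(G)$ this is immediate from Theorem \ref{wilson}(b). An element $x$ lies in $\Soc(G)$ if and only if each component $T$ contains an element $s_T$ such that $xs_T$ centralizes $T$. Indeed the condition is clearly necessary, and if it holds then $x\prod_T s_T$ centralizes $\Soc(G)$ and so is trivial.
\end{proof}

By analogy with ring theory, a normal subgroup $C$ of a finite group $G$ is called \emph{prime} if $G/C$ has a unique minimal normal subgroup and this subgroup is non-abelian. Equivalently, some (and then every) minimal normal subgroup of $G/C$ has trivial centralizer. This is a first-order condition on $G/C$: it says that $G/C$ is non-trivial and satisfies
\[(\forall u\,\forall v)\big((u\neq1\wedge v\neq 1)\to(\exists g)([u,v^g]\neq1)\big).\]

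\begin{lem}\label{primes}
Let $G$ be a finite group and let $N\trianglelefteq G$.
\begin{enumerate}[label={\rm (\alph*)}]
\item Let $K/L$ be a chief factor of $G$. There is a prime subgroup $C$ containing $L$ but not $K$ if and only if $K/L$ is non-abelian. In that case $C=\C_G(K/L)$ and $\Soc(G/C)\cong K/L$. Hence the prime subgroups correspond bijectively to the non-abelian factors in any chief series.
\item The subgroup $\rad N$ is the intersection of the prime subgroups containing $N$ \textup{(}the empty intersection being $G$\textup{)}.
\item There is an element $g\in N$ such that every prime subgroup containing $g$ contains $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $C$ be any normal subgroup containing $L$ but not $K$. Then $K\cap C=L$, so $KC/C$ is a minimal normal subgroup of $G/C$ that is $G$-isomorphic to $K/L$. Thus $C$ is prime if and only if $C=\C_G(K/L)$. This centralizer always contains $L$, and it contains $K$ exactly when $K/L$ is abelian.

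(b) Let $D$ be the intersection. Since $\R(G/C)=1$ for each prime $C$, we have $\rad N\leq D$. By (a), all chief factors of $G$ between $N$ and $D$ are abelian, so $D\leq\rad N$.

(c) Let $1=N_0<\dots<N_m=N$ be part of a chief series of $G$. By (a), we need an element of $N$ that centralizes none of the non-abelian factors $N_i/N_{i-1}$. Begin with $g=1$ and consider $i=m,m-1,\dots,1$ in turn. If $N_i/N_{i-1}$ is non-abelian and centralized by $g$, multiply $g$ by an element of $N_i\smallsetminus N_{i-1}$. The new element acts non-trivially on $N_i/N_{i-1}$, and its action on the higher factors is unchanged.
\end{proof}

\section{Coding subgroups by subsets}\label{s_coding}

The following result will take the place of an induction on the length of a series.

\begin{prop}\label{coding}
Suppose that, in each of a family of finite structures, we are given a group $P$, a subgroup $\Gamma\leq P$, and an action $*$ of $P$ on a subset $\Sigma$ of $\Gamma$, with kernel $K$. Assume that
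\begin{enumerate}[label={\rm (\roman*)}]
\item the group $P$, the action $*$ and all subsets of $\Gamma$ are uniformly definable;
\item $K$ is the pointwise stabilizer of a subset $B\subseteq\Sigma$ with $|B|\leq\log_2|\Gamma|$.
\end{enumerate}
Then all subgroups of $P$ containing $K$ are uniformly definable.
\end{prop}

\begin{proof}
Clearly $K$ is uniformly definable. Put $\bar P=P/K$ and $n=\log_2|\Gamma|$. An element of $\bar P$ is determined by its effect on $B$, so
\[|\bar P|\leq|\Gamma|^{|B|}\leq 2^{n^2}.\]
If $n<64$, each subgroup containing $K$ is a union of boundedly many cosets of $K$, and we are done. So assume that $n\geq64$. Then $128n^9\leq 2^n=|\Gamma|$.

\smallskip
\emph{Step 1. All relations $Q\subseteq\Gamma^4$ with $|Q|\leq 2n^3$ are uniformly definable.}

Let $W$ be the set of all entries of the tuples in $Q$, so that $|W|\leq 4|Q|$. We choose elements $\gamma_q\in\Gamma$, for $q\in Q$, such that the sets $\gamma_qW$ are pairwise disjoint. They can be chosen one at a time: a choice $\gamma$ excludes only the elements of $\gamma WW^{-1}$, and
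\[|Q|\,|W|^2\leq16|Q|^3\leq128n^9\leq|\Gamma|.\]
Writing $q=(q_1,q_2,q_3,q_4)$, put
\[X_0=\{\gamma_q\mid q\in Q\},\qquad X_i=\{\gamma_qq_i\mid q\in Q\}\quad(1\leq i\leq4).\]
Then $(w_1,w_2,w_3,w_4)\in Q$ if and only if
\[(\exists\gamma\in X_0)\bigwedge_{i=1}^4(w_i\in W\wedge\gamma w_i\in X_i).\]
Indeed, if $w_i\in W$ and $\gamma_qw_i=\gamma_{q'}q_i'$, then $q=q'$ by disjointness, and so $w_i=q_i$. The six sets $W,X_0,\dots,X_4$ are uniformly definable by (i).

\smallskip
\emph{Step 2. All relations $F\subseteq\bar P^2$ with $|F|\leq2n^2$ are uniformly definable.}

Since $|F|\leq|\Gamma|$, we can write $F=\{(u_j,v_j)\mid j\in I\}$ with $I\subseteq\Gamma$ and $|I|=|F|$. Step 1 applies to the relation
\[Q=\{(j,\ \beta,\ \beta*u_j,\ \beta*v_j)\mid j\in I,\ \beta\in B\}.\]
By (ii), we have $(u,v)\in F$ if and only if
\[(\exists j\in I)(\forall\beta\in B)\big((j,\beta,\beta*u,\beta*v)\in Q\big).\]
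We denote the resulting formula by $\eta(\underline p,u,v)$, where $\underline p$ is the tuple of parameters.

\smallskip
\emph{Step 3. All subgroups $J\leq\bar P$ are uniformly definable.}

We begin with the doubling argument of \cite{BSz}. Put $A_0=\{1\}$. If $A_i^{-1}A_i\neq J$, choose $z_{i+1}\in J\smallsetminus A_i^{-1}A_i$ and put $A_{i+1}=A_i\cup A_iz_{i+1}$. This union is disjoint, so $|A_i|=2^i$, and the process stops with $J=A_r^{-1}A_r$ for some $r\leq n^2$. Hence each element of $J$ is a product of at most $2n^2$ elements of $Z=\{z_1^{\pm1},\dots,z_r^{\pm1}\}$. The set $Z$ is uniformly definable, by Step 2 applied to $\{(z,z)\mid z\in Z\}$.

We claim that an element $x\neq1$ of $\bar P$ lies in $J$ if and only if, for some $\underline p$, the formula $\eta(\underline p,u,v)$ defines the graph of an injective partial map $f$ from $\bar P$ to $\bar P$ such that
\begin{itemize}
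\item $u^{-1}f(u)\in Z$ for all $u$ in the domain of $f$;
\item $1$ lies in the domain of $f$ but not in its image;
\item $x$ is the only element of the image that is not in the domain.
\end{itemize}
If $x\in J$, write $x$ as a shortest possible product of elements of $Z$. The initial subproducts, starting with $1$, are distinct. The map taking each of them to the next has the required properties, and its graph is defined by $\eta$ by Step 2. Conversely, given such a map $f$, the sequence $1,f(1),f^2(1),\dots$ has no repetitions. As $\bar P$ is finite, the sequence reaches an element outside the domain, and this must be $x$. Thus $x\in\langle Z\rangle=J$.

The condition in the claim is first-order, and the proposition follows.
\end{proof}

\section{Permutation groups and Theorem \ref{thm_rad}}\label{s_perm}

For a permutation group $H$ on a finite set $\Omega$, let $\CM(H,\Omega)$ be the structure with three sorts: $H$, $\Omega$, and the set of all subsets of $\Omega$. It is equipped with the group operations, the action of $H$ on $\Omega$, and the membership relation.

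We call a series $1=L_0\leq\dots\leq L_r=H$ of normal subgroups of a group $H$ \emph{pure} if each factor $L_j/L_{j-1}$ is either soluble or semisimple. For example, chief series are pure.

\begin{lem}\label{involutions}
Let $S=T_1\times\dots\times T_k$ be a transitive permutation group, with each $T_i$ finite, simple and non-abelian, and let $M$ be a point stabilizer. Then there are involutions $t_i\in T_i$ such that $\langle t_1,\dots,t_k\rangle\cap M=1$.
\end{lem}

\begin{proof}
The subgroup $M$ has trivial core, so it contains no $T_i$. Suppose that $t_1,\dots,t_{i-1}$ have been chosen and generate a group $A$ with $A\cap M=1$. Put $D=M\cap(A\times T_i)$. Since $A$ is abelian, the derived subgroup $D'$ lies in $T_i$. If $D$ projected onto $T_i$, then so would $D'$, and we would have $T_i=D'\leq M$. Hence the projection of $D$ is a proper subgroup of $T_i$. Being simple and of even order, $T_i$ is generated by involutions, so there is an involution $t_i\in T_i$ outside this projection. Then $At_i\cap M$ is empty, and $\langle A,t_i\rangle\cap M=1$.
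\end{proof}

\begin{prop}\label{primitive}
Every non-trivial primitive permutation group $P$ on a finite set $\Delta$ has a pure series whose terms are uniformly definable in $\CM(P,\Delta)$.
\end{prop}

\begin{proof}
Fix $\delta\in\Delta$. If $\Gamma$ is a uniformly definable subgroup of $P$ in which $\delta$ has trivial stabilizer, then all subsets $X$ of $\Gamma$ are uniformly definable. Indeed
\begin{equation}\label{subsets}
X=\{x\in\Gamma\mid\delta x\in\delta X\},
\end{equation}
and the subset $\delta X$ of $\Delta$ is a single parameter.

First suppose that $\R(P)\neq1$, and let $V$ be an abelian minimal normal subgroup. By primitivity $V$ is transitive, so it is regular and equal to its own centralizer. For $1\neq v\in V$ we therefore have $V=\C_P(v^P)$, and so $V$ is uniformly definable. Apply Proposition \ref{coding} with $\Gamma=\Sigma=V$, with $P$ acting by conjugation, and with $B$ a basis of the elementary abelian group $V$. The kernel is $V$, so all subgroups containing $V$ are uniformly definable. Any chief series through $V$ has the required property.

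Now suppose that $\R(P)=1$, and let $T_1,\dots,T_k$ be the components of $P$. Their product $\Soc(P)$ is transitive. By Lemma \ref{involutions} there are involutions $t_i\in T_i$ generating a group $\Gamma$ of order $2^k$ in which $\delta$ has trivial stabilizer. Put $t=t_1\cdots t_k$. We claim that
\[\Gamma=\{x\in P\mid\text{each component is centralized by $x$ or by $xt$}\}.\]
Every element of $\Gamma$ has this property. Conversely, suppose that $x$ has it, and let $y$ be the product of those $t_i$ for which $x$ does not centralize $T_i$. Then $xy$ centralizes $\Soc(P)$, so $x=y^{-1}\in\Gamma$. Hence $\Gamma$ is uniformly definable, and by \eqref{subsets} so are all its subsets.

Let $P$ act on $\Sigma=\{t_1,\dots,t_k\}$ by the rule that $t_i*x=t_j$ if $t_i^x$ and $t_j$ lie in the same component. This action is uniformly definable. It is equivalent to the action on the components, so its kernel is $K(P)$. Since $|\Sigma|=\log_2|\Gamma|$, Proposition \ref{coding} applies with $B=\Sigma$, and all subgroups containing $K(P)$ are uniformly definable. In view of Lemma \ref{socle}, we may take the series $1\leq\Soc(P)\leq K(P)$, followed by the preimage of a chief series of $P/K(P)$.
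\end{proof}

\begin{prop}\label{permutation}
Every permutation group $H$ on a finite set $\Omega$ has a pure series whose terms are uniformly definable in $\CM(H,\Omega)$.
\end{prop}

\begin{proof}
First suppose that $H$ is transitive. Choose $\omega\in\Omega$ and a chain
\[H_\omega=U_0<U_1<\dots<U_m=H\]
in which each subgroup is maximal in the next. The set $B_i=\omega U_i$ is a block with setwise stabilizer $U_i$, so $U_i$ is uniformly definable. The cores $K_i=\core_H(U_i)$ form a normal series from $K_0=1$ to $K_m=H$. We refine each of its steps separately.

Fix $i\geq1$. The sets $B_{i-1}u$ with $u\in U_i$ form a partition $\Delta$ of $B_i$, on which $U_i$ induces a non-trivial primitive group $P$. Let $f\colon U_i\to P$ be the natural map. Representing each subset of $\Delta$ by its union, we obtain a uniform interpretation of $\CM(P,\Delta)$ in $\CM(H,\Omega)$, with parameters $B_{i-1}$ and $B_i$. Let $1=E_0\leq\dots\leq E_r=P$ be the series given by Proposition \ref{primitive}, and put
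\[L_j=\core_H\big(f^{-1}(E_j)\big).\]
These are uniformly definable normal subgroups of $H$. We have $L_r=K_i$, and $L_0=K_{i-1}$ because $\ker f$ is the core of $U_{i-1}$ in $U_i$.

For $j\geq1$ and $h\in H$, consider the homomorphism
\[L_j\to E_j/E_{j-1},\qquad x\mapsto f(x^h)E_{j-1}.\]
As $h$ varies, the kernels intersect in $L_{j-1}$. Each of the maps has image $f(L_j)E_{j-1}/E_{j-1}$, and this is normal in $E_j/E_{j-1}$ since $L_j\trianglelefteq U_i$. So $L_j/L_{j-1}$ is a subdirect power of a group that is soluble or semisimple, and is itself soluble or semisimple. This completes the transitive case.

In general let $\Omega_1,\dots,\Omega_s$ be the orbits, and let $N_i$ be the pointwise stabilizer of $\Omega_1\cup\dots\cup\Omega_i$. The normal subgroups $H=N_0\geq\dots\geq N_s=1$ are uniformly definable. Take the series just constructed for the group induced by $H$ on $\Omega_i$, and intersect the preimages of its terms with $N_{i-1}$. We obtain uniformly definable normal subgroups running from $N_i$ to $N_{i-1}$. Each factor is isomorphic to a normal subgroup of a factor of a pure series, so is soluble or semisimple.
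\end{proof}

We now return to the language of groups.

\begin{prop}\label{series}
There is a formula $\lambda(\underline y,x)$ such that every finite group $G$ has a pure series all of whose terms have the form $\lambda(\underline g,G)$.
\end{prop}

\begin{proof}
By Theorem \ref{wilson}(a) we may pass to $G/\R(G)$, and so assume that $\R(G)=1$ and $G\neq1$. The group $H=G/K(G)$ acts faithfully on the set $\Omega$ of components of $G$. Let an element $g\in G$ represent the set of components that it does not centralize. Every subset of $\Omega$ is represented, namely by a product of non-trivial elements, one from each of its members. By Theorem \ref{wilson}(b) and Lemma \ref{socle}, this gives a uniform interpretation of $\CM(H,\Omega)$ in $G$. Now take the series $1\leq\Soc(G)\leq K(G)$, followed by the preimage of the series given by Proposition \ref{permutation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rad}]
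Let $C$ be a prime subgroup of a finite group $G$. The series of Proposition \ref{series} has consecutive terms $L\leq M$ with $L\leq C$ and $M\not\leq C$. Since $\R(G/C)=1$, the factor $M/L$ is not soluble. So it is semisimple, and hence a product of minimal normal subgroups of $G/L$. One of these, say $K/L$, satisfies $K\not\leq C$. Choose $t\in K\smallsetminus L$. By Lemma \ref{primes}(a),
\[C=\C_G(K/L)=\{x\in G\mid(\forall g)([x,t^g]\in L)\}.\]
Thus there is one formula $\varphi(\underline z,x)$ that defines every prime subgroup of every finite group, for suitable values of $\underline z$.

Let $\psi(\underline z)$ be a formula stating that $\varphi(\underline z,G)$ is a prime normal subgroup, and let $\nu(y,x)$ be
\[(\forall\underline z)\Big(\big(\psi(\underline z)\wedge\varphi(\underline z,y)\big)\to\varphi(\underline z,x)\Big).\]
Then $\nu(g,G)$ is the intersection of the prime subgroups containing $g$. Both assertions of the theorem follow from Lemma \ref{primes}(b) and (c).
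\end{proof}

\section{Composition factors and Theorem \ref{thm_class}}\label{s_class}

By a \emph{factor pair} of a finite group $G$ we mean a pair $(C,T)$ of subgroups such that $C$ is prime and $T/C$ is a component of $G/C$. By Lemma \ref{primes}(a), the groups $T/C$ are the non-abelian composition factors of $G$, with the correct multiplicities.

Let $\kappa(g,h)$ be a formula stating that $C=\nu(g,G)$ is prime and that $\pi'(hC)$ holds in $G/C$. If $\kappa(g,h)$ holds, put
\[S(g,h)=\pi(hC,G/C).\]
By Theorems \ref{thm_rad} and \ref{wilson}(b), the solutions of $\kappa$ parametrize precisely the factor pairs of $G$, with $T/C=S(g,h)$. It is a first-order condition that two solutions give the same factor pair. Moreover, for each sentence $\theta$ there is a formula $\theta^*(g,h)$ stating that $S(g,h)$ satisfies $\theta$.

\begin{prop}\label{basic}
For each sentence $\theta$ and each positive integer $k$, each of the conditions $n_\theta(G)\geq k$, $k\mid a(G)$ and $a(G)=k$ defines a recognisable class.
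\end{prop}

\begin{proof}
The first condition says that there are $k$ solutions of $\kappa\wedge\theta^*$ giving distinct factor pairs.

For the other two, consider chains
\[B_1\leq A_1\leq B_2\leq A_2\leq\dots\leq B_k\leq A_k\]
of normal subgroups of $G$, each of the form $\lambda(\underline g,G)$, in which all the groups $A_j/B_j$ are soluble. We can quantify over such chains, by Theorem \ref{wilson}(a). Call $\prod_j|A_j/B_j|$ the \emph{weight} of the chain. By the Jordan--H\"older theorem the weight divides $a(G)$.

On the other hand, $a(G)$ is the product of the orders of the soluble factors in the series of Proposition \ref{series}. If a product of positive integers is divisible by $k$, then so is the product of some at most $k$ of them, and the same holds with `at least $k$' in place of `divisible by $k$'. We may pad a chain with trivial sections. Hence $k\mid a(G)$ if and only if some chain has weight divisible by $k$, and $a(G)\geq k$ if and only if some chain has weight at least $k$.

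These conditions on the weight are finite Boolean combinations of conditions $d\mid|A_j/B_j|$ and $|A_j/B_j|\geq d$ with $d\leq k$. The latter are clearly first-order. So are the former, since a prime power divides the order of a finite group if and only if it is the order of a subgroup. Finally, $a(G)=k$ means that $a(G)\geq k$ holds and $a(G)\geq k+1$ fails.
\end{proof}

For the converse we need two classical results.
\begin{itemize}
\item (Feferman and Vaught \cite{FV}; see also \cite[Section 9.6]{Hod}.) For each sentence $\sigma$ there are sentences $\theta_1,\dots,\theta_m$ and an integer $t$ such that the truth of $\sigma$ in a direct product $\prod_{i\in I}G_i$ depends only on the numbers
\[\min\big(t,\ |\{i\in I\mid G_i\models\theta_j\}|\big)\qquad(1\leq j\leq m).\]
\item (Szmielew \cite{Szm}; see also \cite[Appendix A.2]{Hod}.) For abelian groups $A$, written additively, each sentence is equivalent to a Boolean combination of sentences of two kinds. Those of the first kind say that $kA=0$, for some $k\geq1$. Those of the second kind give a finite lower bound for the order of one of
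\[p^jA/p^{j+1}A,\qquad(p^jA)[p],\qquad(p^jA)[p]/(p^{j+1}A)[p],\]
where $p$ is prime, $j\geq0$, and $X[p]=\{x\in X\mid px=0\}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm_class}]
Sufficiency follows from Proposition \ref{basic}. Conversely, suppose that $\mathcal X$ is recognised by $\sigma$, and choose $\theta_1,\dots,\theta_m$ and $t$ as above. If $S_1,\dots,S_r$ are the non-abelian composition factors of $G$, with multiplicities, then $G$ has the same composition factors as
\[C_{a(G)}\times S_1\times\dots\times S_r.\]
So $G\in\mathcal X$ if and only if this product satisfies $\sigma$. This depends only on the numbers $\min(t,n_{\theta_j}(G))$ and on which of the sentences $\theta_j$ hold in the cyclic group $C_{a(G)}$.

It remains to show that, for each sentence $\theta$, the condition $C_a\models\theta$ is a finite Boolean combination of conditions $k\mid a$ and $a=k$. We apply Szmielew's theorem with $A=C_a$. We have $kA=0$ if and only if $a$ is one of the finitely many divisors of $k$. The groups $p^jA/p^{j+1}A$ and $(p^jA)[p]$ have order $p$ if $p^{j+1}\mid a$, and are trivial otherwise. So sentences of both kinds give conditions of the required form.
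\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ext}]
A finite group lies in $\mathcal X$ if and only if all its composition factors do. Let $\varpi$ be the set of primes $p$ with $C_p\notin\mathcal X$.

Suppose that (i) holds with a sentence $\theta$, and that (ii) holds. If $\varpi$ contains all primes, then $\mathcal X$ is defined by $n_{\neg\theta}(G)=0$ and $a(G)=1$. If $\varpi$ is finite, then $\mathcal X$ is defined by $n_{\neg\theta}(G)=0$ and the conditions $p\nmid a(G)$ for $p\in\varpi$. In both cases Theorem \ref{thm_class} applies.

Conversely, a sentence recognising $\mathcal X$ satisfies (i). It holds in $C_a$ if and only if no prime in $\varpi$ divides $a$. By \cite[Theorem A(a)]{CW}, such a sentence can exist only if $\varpi$ is finite or contains all primes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_JH}]
Choose solutions $(g_n,h_n)$ of $\kappa$ in $G_n$ with $S(g_n,h_n)\cong S_n$, and let $g,h$ be the corresponding elements of $G$. By \L o\'s's theorem they define a section $T/C\cong S$. Here $C\trianglelefteq G$, and $T$ is subnormal since in every factor pair the second subgroup is subnormal of defect at most $2$. This proves (a).

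The pair $(g,h)$ satisfies $\kappa$, and satisfies $\theta^*$ for every sentence $\theta$ true in $S$. If $H$ is elementarily equivalent to $G$, then any finitely many of these formulae have a common solution in $H$. Since $H$ is $\aleph_1$-saturated, all of them have a common solution, represented by a sequence $(g_n',h_n')$. By \L o\'s's theorem, $\kappa(g_n',h_n')$ holds for $\CV$-almost all $n$, and the groups $S_n^*=S(g_n',h_n')$ are as required in (b).
\end{proof}

\begin{rem}
The same method defines radicals. Given a sentence $\theta$, intersect the prime subgroups $C$ of $G$ for which the components of $G/C$ do not satisfy $\theta$. By Lemma \ref{primes}(a), the result is the largest normal subgroup of $G$ whose non-abelian composition factors all satisfy $\theta$. It is defined by a parameter-free formula depending only on $\theta$. In particular, for each prime $p$ one formula defines the largest normal $p$-soluble subgroup in all finite groups.
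\end{rem}

\section{Definable supplements: Theorem \ref{thm_frat}}\label{s_frat}

This section is independent of the preceding ones. We construct finite groups in which the proper supplements to a certain normal subgroup cannot be defined with few parameters.

\begin{lem}\label{patterns}
For each $w\geq1$ there are a non-trivial finite elementary abelian $2$-group $E$, written additively, and a subset $Y\subseteq E$ with the following property. Whenever $Z_1\subseteq Z\subseteq E$ and $|Z|\leq w$, there is an element $\tau\in E$ with $Z\cap(Y+\tau)=Z_1$.
\end{lem}

\begin{proof}
Choose $Y$ uniformly at random among the subsets of $E$. Fix $Z_1\subseteq Z$ with $1\leq|Z|\leq w$. A greedy choice gives at least $|E|/w^2$ elements $\tau$ for which the sets $Z+\tau$ are pairwise disjoint. For these $\tau$ the events $Z\cap(Y+\tau)=Z_1$ are independent, and each has probability at least $2^{-w}$. So the probability that $Y$ fails for some pair $(Z,Z_1)$ is at most
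\[2^w(|E|+1)^w(1-2^{-w})^{|E|/w^2},\]
which is less than $1$ when $E$ is large.
\end{proof}

Let $D$ be the dihedral group of order $18$, generated by an element $c$ of order $9$ and an involution $d$. Let $U$ be the $\FF_{19}D$-module with basis $e_+,e_-$ in which $d$ interchanges the basis vectors and $c$ multiplies $e_\pm$ by $\zeta^{\pm1}$, where $\zeta\in\FF_{19}^\times$ has order $9$. This module is faithful and absolutely irreducible.

If $m=0$ or $m\geq8$, then $D$ fixes a non-zero vector of $U^{\otimes m}$. To see this for $m\geq8$, write $m=m_++m_-$ with $m_\pm\geq0$ and $m_+-m_-\in\{0,9\}$. A basis tensor $e$ with $m_+$ factors $e_+$ and $m_-$ factors $e_-$ is fixed by $c$, and $e+ed$ is non-zero and fixed by $D$.

\begin{lem}\label{module}
For each $k\geq1$ there are a finite elementary abelian $2$-group $E$ and an irreducible $\FF_{19}H$-module $V$, where $H=D\wr E=D^E\rtimes E$, such that
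\begin{enumerate}[label={\rm (\alph*)}]
\item the subgroup $\langle c^3\rangle^E$ of $D^E$ acts non-trivially on $V$;
\item any $k$ elements of $H$ have a common non-zero fixed vector in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=18^{k2^k}$, and take $E$ and $Y$ from Lemma \ref{patterns} with $w=8s$. Applying that lemma to $Z=\{0,\tau\}$ and $Z_1=\{0\}$ for $\tau\neq0$, we see that $Y$ is non-empty and that its $|E|$ translates are distinct.

For $\tau\in E$ let $W_\tau=\bigotimes_{t\in Y+\tau}U$. We make this a module for $D^E$ by letting the coordinate $t\in Y+\tau$ act on the corresponding tensor factor, and the other coordinates act trivially. These modules are irreducible, since $U$ is absolutely irreducible. They are pairwise non-isomorphic, since the coordinates acting non-trivially on $W_\tau$ are exactly those in $Y+\tau$. Let $V$ be the $H$-module induced from $W_0$. Its restriction to $D^E$ is $\bigoplus_\tau W_\tau$, and $H/D^E$ permutes the summands regularly. Hence $V$ is irreducible. Assertion (a) holds because $U$ is faithful and $Y$ is non-empty.

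Let $K\leq H$ be generated by $k$ elements. The subgroup $K_0=K\cap D^E$ has index at most $2^k$ in $K$, so by Schreier's lemma it is generated by at most $k2^k$ elements. Therefore $E$ has a partition into at most $s$ classes such that every element of $K_0$, regarded as a function $E\to D$, is constant on each class. Form $Z_1$ by taking eight points from each class having at least eight points, and form $Z$ by adding all the smaller classes. Then $|Z|\leq w$. So for some $\tau$ the set $Y+\tau$ meets each class $X$ in $m_X$ points, where $m_X=0$ or $m_X\geq8$.

Now $W_\tau=\bigotimes_XU^{\otimes m_X}$, and each element of $K_0$ acts on $U^{\otimes m_X}$ as an element of $D$ acting diagonally. Hence $K_0$ fixes a non-zero vector $v\in W_\tau$. The images of $v$ under a transversal to $K_0$ in $K$ lie in distinct summands of $V$. Their sum is therefore non-zero, and it is fixed by $K$.
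\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_frat}]
Given $k$, take $H$ and $V$ from Lemma \ref{module} and put $G_k=V\rtimes H$. This group has derived length at most $4$ and exponent dividing $36\cdot19$. The group $A=\langle c\rangle^E$ is a normal Sylow $3$-subgroup of $H$. Its Frattini subgroup is $P=\langle c^3\rangle^E$, and since $A\trianglelefteq H$ it follows that $P$ lies in the Frattini subgroup of $H$. Also $P=\{x\in H\mid x^3=1\}$, so that
\[N_k=VP=\{x\in G_k\mid x^{57}=1\}.\]
This is a metabelian normal subgroup of $G_k$. By Lemma \ref{module}(a) it contains non-commuting elements of orders $3$ and $19$.

We claim that no proper supplement $M$ to $N_k$ is definable in $G_k$ with at most $k$ parameters. The image of $M$ in $H$ supplements $P$, so it equals $H$. Hence $M\cap V$ is a proper submodule of $V$, and is trivial. Suppose that $M$ is definable with parameters $g_1,\dots,g_k$. By Lemma \ref{module}(b), some non-trivial $v\in V$ commutes with all the $g_i$. Conjugation by $v$ is an automorphism fixing the parameters, so $v$ normalizes $M$. Thus $[v,M]\leq M\cap V=1$, and $v$ is fixed by $H$. This is impossible, because $V$ is a non-trivial irreducible module. The claim follows.

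Let $G$ be a non-principal ultraproduct of the groups $G_k$, and let $N=\{x\in G\mid x^{57}=1\}$. By \L o\'s's theorem, $G$ is soluble of finite exponent, and $N$ is a metabelian normal subgroup containing non-commuting elements of orders $3$ and $19$. Suppose that a formula with $r$ parameters defines a proper supplement to $N$ in $G$. Then, for some $k\geq r$, the same formula with suitable parameters defines a proper supplement to $N_k$ in $G_k$. This contradicts the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} V.\ Alekseev and A.\ Thom. On non-isomorphic universal sofic groups. arXiv:2406.06741.

\bibitem{BSz} L.\ Babai and E.\ Szemer\'edi. On the complexity of matrix group problems I. In {\em 25th Annual Symposium on Foundations of Computer Science} (IEEE, 1984), pp.\ 229--240.

\bibitem{BSh} J.T.\ Baldwin and S.\ Shelah. Second-order quantifiers and the complexity of theories. {\em Notre Dame J.\ Formal Logic} {\bf 26} (1985), 229--303.

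\bibitem{BrS} J.\ Brachter and P.\ Schweitzer. A systematic study of isomorphism invariants of finite groups via the Weisfeiler--Leman dimension. arXiv:2111.11908.

\bibitem{CW} Y.\ Cornulier and J.S.\ Wilson. First-order recognisability in finite and pseudofinite groups. {\em J.\ Symbolic Logic} {\bf 85} (2020); arXiv:1911.01976.

\bibitem{FV} S.\ Feferman and R.L.\ Vaught. The first order properties of products of algebraic systems. {\em Fund.\ Math.} {\bf 47} (1959), 57--103.

\bibitem{Fel} U.\ Felgner. Pseudo-endliche Gruppen. In {\em Proceedings of the 8th Easter Conference on Model Theory} (Humboldt-Universit\"at, Berlin, 1990), pp.\ 82--96.

\bibitem{Hod} W.\ Hodges. {\em Model Theory} (Cambridge University Press, Cambridge, 1993).

\bibitem{Luks} E.M.\ Luks. Computing the composition factors of a permutation group in polynomial time. {\em Combinatorica} {\bf 7} (1987), 87--99.

\bibitem{NT} A.\ Nies and K.\ Tent. Describing finite groups by short first-order sentences. {\em Israel J.\ Math.} {\bf 221} (2017), 85--115.

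\bibitem{Szm} W.\ Szmielew. Elementary properties of Abelian groups. {\em Fund.\ Math.} {\bf 41} (1955), 203--271.

\bibitem{Wsol} J.S.\ Wilson. Finite axiomatization of finite soluble groups. {\em J.\ London Math.\ Soc.} (2) {\bf 74} (2006), 566--582.

\bibitem{Wrad} J.S.\ Wilson. First-order characterization of the radical of a finite group. {\em J.\ Symbolic Logic} {\bf 74} (2009), 1429--1435.

\bibitem{Wcomp} J.S.\ Wilson. Components and minimal normal subgroups of finite and pseudofinite groups. {\em J.\ Symbolic Logic} {\bf 84} (2019), 290--300.

\end{thebibliography}
\end{document}
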